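\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\He}{\mathbf{H}_{\mathrm e}}
\newcommand{\ye}{\mathbf{y}_{\mathrm e}}
\newcommand{\gE}{\gamma_{\mathrm e}}
\newcommand{\Sg}{\bm{\Sigma}}
\newcommand{\Gm}{\bm{\Gamma}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}

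\begin{document}

\title{Exact Eavesdropper Capacity in Secure Massive MIMO with Low-resolution DACs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a multi-antenna eavesdropper learns about one user of a massive multiple-input multiple-output (MIMO) downlink with zero-forcing precoding, artificial noise (AN), and low-resolution digital-to-analog converters (DACs). Xu \emph{et al.} bounded this quantity by treating the quantization error as independent Gaussian noise. Within that model, we obtain the exact large-system limit in closed form. It is strictly below their bound and holds for more antenna ratios. We then remove the Gaussian model. For the actual quantizer and an optimal eavesdropper, the limit is given by a two-variable minimization. The formula covers null-space and random AN, all antenna ratios, every eavesdropper signal-to-noise ratio (SNR), and all but countably many power allocations. It shows that the Gaussian model can greatly overstate security. Without AN the eavesdropper's capacity diverges, and without receiver noise it does not depend on the size of the eavesdropper's array.
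\end{abstract}

\section{Introduction}

Physical layer security protects a message by giving its intended receiver a better channel than the eavesdropper has \cite{Wyner,CK}. A multi-antenna base station (BS) can create this advantage by transmitting artificial noise (AN) \cite{Goel}, and massive MIMO offers many dimensions in which to do so \cite{Zhu}. Large arrays also favor coarse digital-to-analog converters (DACs), which are usually analyzed through the Bussgang decomposition \cite{Jacobsson}. For legitimate users, that analysis has been made rigorous in systems without AN \cite{Wu}.

Xu \emph{et al.} \cite{Xu} combined these ingredients and proposed that quantization noise acts as additional AN. Their main theorem is an upper bound $\bar C$ on the capacity of a noiseless eavesdropper. Its derivation has two approximations. The quantization error is replaced by independent Gaussian noise, and the interference covariance is replaced by a Wishart matrix with matching moments, as in \cite{Zhu}. Yang \emph{et al.} \cite{Yang} carried the same method over to correlated channels, and Teeti \cite{Teeti} studied one-bit systems with an active single-antenna eavesdropper. The first approximation is the more serious. Treating distortion as noise gives a rate that a receiver can achieve, whereas secrecy requires an upper bound that holds for every receiver.

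With the actual quantizer, the eavesdropper faces a two-layer inference problem. Its mutual information is known for real independent and identically distributed (i.i.d.) Gaussian matrices, with one layer \cite{RP,Barbier} or several \cite{Gabrie,ChenXia}. Null-space AN involves a random projection instead. For such rotationally invariant matrices, the replica method predicts the answer \cite{Kabashima,TCVS,Gabrie}. The proofs we know of treat one linear layer and require either a special product ensemble \cite{BMMK} or a high-temperature condition \cite{Li}. Moreover, these results determine the total information up to $o(N)$ for $N$ antennas, while the information about one user is of order one.

This paper makes the following contributions.

1) In the Gaussian model of \cite{Xu}, we find the exact limit of the eavesdropper's capacity. It is strictly smaller than $\bar C$, it distinguishes the two AN methods, and it needs only fewer eavesdropper antennas than BS antennas (Theorem~\ref{th:gauss}).

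2) For the actual quantizer and an optimal eavesdropper, we find the exact limit for all antenna ratios and noise levels (Theorem~\ref{th:main}). At an at most countable set of power allocations, the formula has several minimizers and we obtain only lower and upper bounds.

3) The main tool is a formula for the total information when the hidden part of the DAC input has an arbitrary bounded spectrum (Proposition~\ref{prop:total}). It needs no high-temperature condition. The proof combines integration by parts on the unitary group, as used for resolvents in \cite{PV}, with the idea from \cite{CMX} that convexity singles out the relevant solution of a Hamilton--Jacobi equation.

4) We show that $\bar C$ is not an upper bound for actual DACs. Quantization gives no secrecy against a noiseless eavesdropper, and it cannot replace AN against a noisy one who knows the other users' symbols.

Section II describes the system. Section III states the results, Section IV discusses the system parameters, and Section V concludes. The proofs are in the appendices.

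\emph{Notation}: Logarithms are natural. $I$, $\mathsf H$, and $\mathsf h$ denote mutual information, entropy, and differential entropy. $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\nu_{\Sg}$ is the empirical eigenvalue distribution of $\Sg$. The positive constants $c$ and $C$ do not depend on $N$. We write $[x]^+=\max\{x,0\}$.

\section{System Model}

We use the system of \cite{Xu}, normalized to unit power per antenna, and allow noise at the eavesdropper.

\subsection{Quantization Model for Low-resolution DACs}

Each antenna applies $\Q(x)=q(\Re x)+\mathrm{j}\,q(\Im x)$, where $q$ is a nonconstant, odd, nondecreasing step function with finitely many levels. Let $\cA$ be the output alphabet. For $X\sim\CN(0,1)$, we normalize $\E|\Q(X)|^2=1$ and define $\rho\in(0,1)$ by $\E\{\Q(X)X^*\}=\sqrt{1-\rho}$. Put $\tilde\rho=\rho/(1-\rho)$.

The \emph{Gaussian model} of \cite{Xu} replaces $\Q(\mb x)$ by $\sqrt{1-\rho}\,\mb x+\mb n_{\rm DA}$. Given the channels, $\mb n_{\rm DA}$ is independent of $\mb x$ and Gaussian with covariance $\rho\operatorname{diag}(\E\{\mb x\mb x^H\})$. We use this model only in Theorem~\ref{th:gauss}.

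\subsection{Secure Massive MIMO Transmission}

The BS has $N$ antennas and serves $K=\lfloor\beta N\rfloor$ single-antenna users, where $0<\beta<1$. The eavesdropper has $M=\lfloor\alpha N\rfloor$ antennas, where $\alpha>0$. The channels $\mb H\in\mathbb C^{K\times N}$ and $\He\in\mathbb C^{M\times N}$ have independent $\CN(0,1)$ entries. The zero-forcing precoder $\mb W=[\mb w_1,\dots,\mb w_K]$ is the multiple of $\mb H^H(\mb H\mb H^H)^{-1}$ with $\tr\mb W\mb W^H=K$. For a power allocation factor $\phi\in(0,1]$, the DAC input and output are
\begin{equation}
\mb x=\sqrt v\,\mb W\mb s+\sigma\mb V\mb z,\qquad \mb t=\Q(\mb x),\qquad
v=\frac\phi\beta,\quad\sigma^2=\frac{1-\phi}{1-\beta}.
\end{equation}
The symbols $\mb s$ and the AN $\mb z$ are independent standard complex Gaussian vectors. The received signals are
\begin{equation}
\mb y=\sqrt{\gamma_0/N}\,\mb H\mb t+\mb n,\qquad
\ye=\sqrt{\gE/N}\,\He\mb t+\mb n_{\rm e},
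\end{equation}
with standard complex Gaussian noises. By $\gE=\infty$ we mean $\ye=\He\mb t$, which is the case considered in \cite{Xu}.

As in \cite{Zhu,Xu}, the eavesdropper is given all channels and the symbols $\mb s_{-k}$ of the other users. The rate of user $k$ and the ergodic capacity of the eavesdropper, both for Gaussian symbols, are
\begin{equation}\label{eq:def}
R_k=I(s_k;y_k\mid\mb H,\mb V),\qquad C_k=I(s_k;\ye\mid\mb s_{-k},\mb H,\mb V,\He).
\end{equation}
The secrecy rate $[R_k-C_k]^+$ is achievable \cite{CK}.

\subsection{AN Design Methods}

The matrix $\mb V$ has $N-K$ columns. For \emph{null-space AN}, they form an orthonormal basis of $\ker\mb H$. For \emph{random AN}, they are uniformly distributed unit vectors, independent of each other and of the channels. The superscript $\Psi\in\{\cN,\cR\}$ indicates the method.

\section{Achievable Ergodic Secrecy Rate}

\subsection{Achievable Ergodic Rate of Each User}

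The user rate found in \cite[Lemma 2]{Xu} remains achievable with the actual quantizer.

\begin{lemma}\label{lem:user}
We have $\liminf_{N\to\infty}R_k\ge\log(1+\gamma^\Psi)$, where
\begin{equation}
\gamma^{\cN}=\frac{(1-\rho)(\frac1\beta-1)\phi\gamma_0}{\rho\gamma_0+1},\qquad
\gamma^{\cR}=\frac{(1-\rho)(\frac1\beta-1)\phi\gamma_0}{\rho\gamma_0+(1-\rho)(1-\phi)\gamma_0+1}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

\subsection{Ergodic Capacity of Eavesdropper in the Gaussian Model}

For $\gE=\infty$ and $\alpha+\beta<1$, the bound of \cite[Theorem 1]{Xu} can be written as
\begin{equation}\label{eq:bar}
\bar C=\log\Big(1+v\frac{\alpha\chi}{D}\Big),\qquad \chi=1-\phi+\tilde\rho,\quad
D=(1-\alpha)\chi^2-\alpha\beta\sigma^2(1-\phi).
\end{equation}

\begin{theorem}\label{th:gauss}
In the Gaussian model with $\gE=\infty$ and $0<\alpha<1$,
\begin{equation}\label{eq:gauss}
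C_k\to C_{\rm G}^\Psi\triangleq\log\bigg(1+\frac{2\alpha v}{b+\sqrt{b^2+4\alpha\theta^\Psi\tilde\rho\sigma^2}}\bigg),
\end{equation}
where $b=\tilde\rho+(1-\alpha-\beta)\sigma^2$, $\theta^{\cN}=\beta$, and $\theta^{\cR}=1$. If $\alpha+\beta<1$, then $C_{\rm G}^{\cR}\le C_{\rm G}^{\cN}<\bar C$.
\end{theorem}
\begin{proof}See Appendix A.\end{proof}

For example, take one-bit DACs ($\rho=1-2/\pi$) with $\alpha=1/8$, $\beta=1/16$, and $\phi=0.8$. Then $\bar C$, $C^{\cN}_{\rm G}$, and $C_{\rm G}^{\cR}$ are about $1.75$, $1.65$, and $1.63$ bits. At $\phi=1$, the ratio inside \eqref{eq:bar} is too large by the factor $1/(1-\alpha)$.

\subsection{Ergodic Capacity of Eavesdropper with Actual DACs}

Let $A,G,Z$ be independent $\CN(0,1)$ variables. For $0\le u\le1$, put
\begin{equation}
T_u=\Q(\sqrt{1-u}\,A+\sqrt u\,G),\qquad \iota(u,\lambda)=I(T_u;\sqrt\lambda\,T_u+Z\mid A).
\end{equation}
This describes one DAC whose input is known up to an error of variance $u$ and whose output is observed at SNR $\lambda$. With $\psi(r)=r-1-\log r$, define
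\begin{equation}\label{eq:I}
\cI(u)=\begin{cases}\displaystyle\min_{0<\lambda\le\alpha\gE}\Big\{\iota(u,\lambda)+\alpha\psi\Big(\frac\lambda{\alpha\gE}\Big)\Big\},&\gE<\infty,\\[2mm]
\mathsf H(T_u\mid A),&\gE=\infty.\end{cases}
\end{equation}
For $0<u\le1-\phi$, define
\begin{align}
c^{\cN}(u)&=(1-\beta)\log\frac{1-\phi}u+\beta\log\frac{\beta\sigma^2}{\sigma^2-u},&
\omega^{\cN}(u)&=\frac{1-\beta}\beta\Big(\frac1u-\frac1{1-\phi}\Big),\\
c^{\cR}(u)&=(1-\beta)\,\psi\Big(\frac u{1-\phi}\Big),&
\omega^{\cR}(u)&=(1-\beta)\Big(\frac1u-\frac1{1-\phi}\Big).
\end{align}

\begin{theorem}\label{th:main}
Consider the actual quantizer, with any $\alpha>0$, $\beta\in(0,1)$, $\gE\in(0,\infty]$, and $\Psi\in\{\cN,\cR\}$.

(a) Let $0<\phi<1$, and let $u_-$ and $u_+$ be the smallest and largest minimizers of $\cI+c^\Psi$ on $(0,1-\phi]$. Then
\begin{equation}\label{eq:sandwich}
\log\big(1+v\omega^\Psi(u_+)\big)\le\liminf_{N\to\infty}C_k\le\limsup_{N\to\infty}C_k\le\log\big(1+v\omega^\Psi(u_-)\big).
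\end{equation}
For all but countably many $\phi$, the minimizer $u^*$ is unique, and hence
\begin{equation}\label{eq:main}
\lim_{N\to\infty}C_k=\log\Big(1+\frac\phi\beta\,\omega^\Psi(u^*)\Big).
\end{equation}

(b) If $\phi=1$, then $C_k\to\infty$.
\end{theorem}
\begin{proof}See Appendix C.\end{proof}

The proof rests on a formula for the total information at the eavesdropper. Let $\mb U$ be a Haar unitary matrix and $\mb g\sim\CN(\mb 0,\mb I_N)$. For deterministic $\bmu$ and $\Sg\succeq\mb 0$, feed $\mb x=\mb U(\bmu+\Sg^{1/2}\mb g)$ to the DACs, and set
\begin{equation}
F_N(\bmu,\Sg)=\tfrac1N I(\mb g;\ye\mid\mb U,\He)\le\log|\cA|.
\end{equation}
For a compactly supported probability measure $\nu\ne\delta_0$ on $[0,\infty)$, define
\begin{equation}\label{eq:T}
\cT(\nu)=\min_{J\ge0}\Big\{\int\log(1+rJ)\,\nu(dr)+\cK(J)\Big\},\quad
\cK(J)=\max_{0\le u\le1}\{\cI(u)-\log(1+uJ)\}.
\end{equation}

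\begin{proposition}\label{prop:total}
Suppose that $\|\Sg\|$ is bounded, $\liminf\tr\Sg/N>0$, and $(\|\bmu\|^2+\tr\Sg)/N\to1$. Then $F_N(\bmu,\Sg)-\cT(\nu_{\Sg})\to0$. Moreover, $\cT(\delta_u)=\cI(u)$ for $0<u<1$.
\end{proposition}
\begin{proof}See Appendix B.\end{proof}

Since $F_N$ is bounded, the proposition also holds in expectation for random $\bmu$ that satisfy the norm condition in probability.

\subsection{Lower Bound for the Achievable Secrecy Rate}

Lemma~\ref{lem:user} and Theorem~\ref{th:main} give, for every $0<\phi<1$,
\begin{equation}\label{eq:sec}
\liminf_{N\to\infty}[R_k-C_k]^+\ge\bigg[\log\frac{1+\gamma^\Psi}{1+v\omega^\Psi(u_-)}\bigg]^+.
\end{equation}
This rate is secure against every receiver, linear or not.

\section{Secrecy Rate Analysis}

\subsection{Impact of the Eavesdropper's SNR and Antenna Ratio}

When $\gE=\infty$, the limit \eqref{eq:main} does not depend on $\alpha$. The reason is that $\He$ is almost surely one-to-one on the finite set $\cA^N$. The eavesdropper therefore recovers $\mb t$ and can simulate $y_k$, so
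\begin{equation}
C_k\ge I(s_k;\mb t\mid\mb H,\mb V)\ge R_k
\end{equation}
for every $N$, every $M\ge1$, and every $\gamma_0$. The secrecy rate is zero. In the example after Theorem~\ref{th:gauss}, with null-space AN, letting $\gamma_0\to\infty$ in Lemma~\ref{lem:user} gives $\liminf C_k\ge4.46$ bits, whereas $\bar C\approx1.75$ bits.

This failure does not require exactly zero noise. Appendix B shows that $\cI$ converges uniformly as $\gE\to\infty$. If the noiseless minimizer is unique, both bounds in \eqref{eq:sandwich} thus converge to the noiseless limit.

In the other direction, $0\le\cI\le\log(1+\alpha\gE)$, and $c^\Psi\ge0$ vanishes only at $1-\phi$. As $\alpha\gE\to0$, we get $u_-\to1-\phi$, and the bound \eqref{eq:sec} tends to the full user rate $\log(1+\gamma^\Psi)$.

\subsection{Impact of the Power Allocation Factor}

In the Gaussian model, $C_k$ stays finite at $\phi=1$, which suggests that quantization noise can replace AN. Theorem~\ref{th:main}(b) shows otherwise, however small $\alpha$ and $\gE$ are. An eavesdropper who knows $\mb s_{-k}$ can predict almost all of the quantization error, and the few inputs near a threshold are very sensitive to $s_k$.

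\section{Conclusions}

We have found the large-system capacity of the eavesdropper, both in the Gaussian quantization model and for actual DACs. The two answers can be far apart. With actual DACs and an eavesdropper who knows the other users' symbols, secrecy depends on both AN and thermal noise at the eavesdropper. We have not determined the limit at the exceptional values of $\phi$, nor the rate of convergence in $N$.

\appendices

\section{Proofs of Lemma~\ref{lem:user} and Theorem~\ref{th:gauss}}

We first collect standard random matrix facts \cite{TV,Vershynin}. Put $\Sg=\sigma^2\mb V\mb V^H$ and $\mb R=v\mb W\mb W^H+\Sg$. The law of $(\mb W,\Sg)$ is invariant under unitary rotations of $\mathbb C^N$ and under permutations of the users. Let $\cG$ be the event that $\|\mb V\|\le C$ and all singular values of $\mb W$ lie in $[1/C,C]$. For large $C$, it has probability at least $1-e^{-cN}$. By rotation invariance and concentration on the sphere,
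\begin{equation}\label{eq:R}
\max_{i,j}|R_{ij}-\delta_{ij}|\le N^{-1/3}
\end{equation}
with probability $1-O(N^{-2})$. In probability, $\tr(\mb H\mb H^H)^{-1}\to\beta/(1-\beta)$ and $\|\mb w_k\|\to1$.

Let $\nu_{a,d}$ be the Marchenko--Pastur limit of the spectrum of $\frac dN\mb G\mb G^H$, where $\mb G$ is $N\times\lfloor aN\rfloor$ with i.i.d.\ $\CN(0,1)$ entries. Its transform $\eta(J)=\int(1+rJ)^{-1}\nu_{a,d}(dr)$ satisfies
\begin{equation}\label{eq:MP}
1-\eta=\frac{adJ\eta}{1+dJ\eta}.
\end{equation}
The spectrum of $\Sg$ converges to $\nu^{\cN}=\beta\delta_0+(1-\beta)\delta_{\sigma^2}$ or to $\nu^{\cR}=\nu_{1-\beta,\sigma^2}$. Write $\eta^\Psi$ for the corresponding transform. For null-space AN, $\Sg\mb w_k=\mb 0$. For random AN, $\mb w_k$ is isotropic and independent of $\Sg$. Hence, in probability,
\begin{equation}\label{eq:varpi}
J\mb w_k^H(\mb I+J\Sg)^{-1}\mb w_k\to\varpi^\Psi(J),\qquad \varpi^{\cN}(J)=J,\quad\varpi^{\cR}(J)=J\eta^{\cR}(J).
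\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:user}]
Condition on $(\mb H,\mb V)$ satisfying $\cG$ and \eqref{eq:R}. Bussgang's theorem gives $\mb t=\mb D\mb x+\mb d$, where $\mb D$ is diagonal, $\|\mb D-\sqrt{1-\rho}\,\mb I\|\to0$, and $\mb d$ is uncorrelated with $(\mb s,\mb z)$. Since $q$ is odd, the Hermite expansion of each real component of $\mb d$ starts at degree three. Two such components thus have covariance at most $C|r_{ij}|^3$ in absolute value, where $r_{ij}$ is the correlation of their inputs. Now $\sum_jr_{ij}^2\le C$, so $\sum_{j\ne i}|r_{ij}|^3\le CN^{-1/3}$. It follows that $\|\E\{\mb d\mb d^H\}-\rho\mb I\|\to0$.

Let $\mb h_k^T$ be row $k$ of $\mb H$. We have $|\mb h_k^T\mb w_k|^2/N\to1-\beta$ and $\mb h_k^T\mb w_j=0$ for $j\ne k$. Also $\mb h_k^T\Sg\mb h_k^*/N$ tends to $0$ for null-space AN and to $1-\phi$ for random AN. The signal-to-interference-and-noise ratio (SINR) therefore tends to $\gamma^\Psi$ in probability. Linear estimation of $s_k$ gives $R_k\ge\E\log(1+\mathrm{SINR})$, and Fatou's lemma completes the proof.
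\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
In the Gaussian model, $C_k=\E\log(1+\mathrm{SINR})$ with
\[
\mathrm{SINR}=(1-\rho)v\,\mb w_k^H\He^H(\He\mb S\He^H)^{-1}\He\mb w_k,\qquad\mb S=(1-\rho)\Sg+\rho\operatorname{diag}(\mb R).
\]
Since $R_{ii}\ge v|W_{ik}|^2$, the SINR never exceeds $N/\tilde\rho$. It is bounded under $\cG$ and \eqref{eq:R}, so it suffices to find its limit in probability. By \eqref{eq:R}, we may replace $\mb S$ by $\mb S_0=(1-\rho)\Sg+\rho\mb I$.

The SINR is then $(1-\rho)v\,\mb f^H\bm\Pi\mb f$, where $\mb f=\mb S_0^{-1/2}\mb w_k$ and $\bm\Pi$ projects onto the range of $\mb B=\mb S_0^{1/2}\He^H\He\mb S_0^{1/2}/N$. Since $\alpha<1$, the nonzero eigenvalues of $\mb B$ are bounded below with probability tending to one. Thus $\|\mb I-\bm\Pi-(\mb I+\gamma\mb B)^{-1}\|\le C/\gamma$. For fixed $\gamma>0$, the deterministic equivalent of \cite{RM} states that
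\[
\mb f^H(\mb I+\gamma\mb B)^{-1}\mb f-\mb f^H(\mb I+\delta\mb S_0)^{-1}\mb f\to0,\qquad
\frac\delta\gamma+\frac1N\tr\{\delta\mb S_0(\mb I+\delta\mb S_0)^{-1}\}=\alpha .
\]
Let $N\to\infty$ and then $\gamma\to\infty$, and put $J=(1-\rho)\delta/(1+\rho\delta)$. By \eqref{eq:varpi}, the SINR tends to $v\omega$, where
\[
\omega=\varpi^\Psi(J),\qquad(1-\tilde\rho J)\eta^\Psi(J)=1-\alpha .
\]
Substituting $\eta^{\cN}=(1+\beta\sigma^2J)/(1+\sigma^2J)$, or using \eqref{eq:MP}, gives $\theta^\Psi\tilde\rho\sigma^2\omega^2+b\omega-\alpha=0$. Its positive root yields \eqref{eq:gauss}.

If $\alpha+\beta<1$, then $0<D<\chi^2$ and $b\chi-D=\alpha\tilde\rho(\chi-\beta\sigma^2)$. At $\omega=\alpha\chi/D$, the quadratic for $\Psi=\cN$ therefore equals
\[
\alpha^2\tilde\rho D^{-2}\big[\beta\sigma^2(\chi^2-D)+D\chi\big]>0 .
\]
This proves $C_{\rm G}^{\cN}<\bar C$. The other inequality follows from $\theta^{\cN}<\theta^{\cR}$.
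\end{proof}

\section{Proof of Proposition~\ref{prop:total}}

\subsection{Reductions}

If $\mb n\sim\CN(\mb 0,\mb I_d)$ is independent of $(\mb b,\mb b')$, then
\begin{equation}\label{eq:cont}
|\mathsf h(\mb b+\mb n)-\mathsf h(\mb b'+\mb n)|\le2\big(d\,\E\|\mb b-\mb b'\|^2\big)^{1/2}.
\end{equation}
Indeed, with $\mb y_\tau=\mb b+\tau(\mb b'-\mb b)+\mb n$, the derivative of $\mathsf h(\mb y_\tau)$ is $2\Re\,\E\{(\mb b'-\mb b)^H\E\{\mb n\mid\mb y_\tau\}\}$; compare \cite{PW}.

\emph{Finite SNR.} Fix $\epsilon>0$. If $\mb t,\mb t'\in\cA^N$ differ in at least $\epsilon N$ positions, then $\|\He(\mb t-\mb t')\|^2$ is at least $c\epsilon N$ times a $\mathrm{Gamma}(M)$ variable. That variable is below $\theta M$ with probability at most $(e\theta)^M$. Choose $\theta$ with $(e\theta)^\alpha|\cA|^2<1$ and take a union bound over all pairs. For large enough $\gE$, minimum-distance decoding then errs in at most $\epsilon N$ positions with probability tending to one, whatever the law of $\mb t$. By Fano's inequality,
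\[
\lim_{\gE\to\infty}\limsup_{N\to\infty}\tfrac1N\mathsf H(\mb t\mid\ye,\He)=0 .
\]
On the scalar side, the minimizer in \eqref{eq:I} satisfies $\alpha\psi(\lambda/\alpha\gE)\le\log|\cA|$, so $\lambda\ge\alpha\gE e^{-1}|\cA|^{-1/\alpha}$. Fano's inequality now gives $\cI(u)\to\mathsf H(T_u\mid A)$ uniformly in $u$. It therefore suffices to treat $\gE<\infty$.

\emph{Smooth $\Q$.} The vector $\mb x$ is isotropic and $\|\mb x\|^2/N\to1$, so each entry tends to $\CN(0,1)$ in total variation. Replace $\Q$ by a bounded function within $\epsilon$ of it in $L^2(\CN(0,1))$. By \eqref{eq:cont}, this changes $F_N$ by at most $C\epsilon+o(1)$ and changes $\cI$ uniformly by at most $C\epsilon$. We may thus assume that $\Q$ is smooth, bounded, nonconstant, and Lipschitz. The same argument shows that $\cI$ is continuous.

\emph{Finitely many eigenvalues.} For Lipschitz $\Q$,
\begin{equation}\label{eq:Lip}
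|F_N(\bmu,\Sg)-F_N(\bmu',\Sg')|\le\frac C{\sqrt N}\Big(\big|\|\bmu\|-\|\bmu'\|\big|+\|\Sg^{1/2}-\Sg'^{1/2}\|_F+\|\Sg\|^{1/2}\Big).
\end{equation}
To see this, rotate $(\bmu,\Sg)$ by a unitary matrix that aligns $\bmu$ with $\bmu'$ and is the identity outside a plane. This leaves $F_N$ unchanged and moves $\Sg^{1/2}\mb g$ by $O(\|\Sg\|^{1/2})$ in $L^2$. Then apply \eqref{eq:cont}.

Next, $\cK$ is continuous and nonnegative. Suppose that $\nu_n\to\nu\ne\delta_0$ weakly, with uniformly bounded supports. The objectives in \eqref{eq:T} then converge locally uniformly and are uniformly coercive. Hence
\begin{equation}\label{eq:usc}
\cT(\nu_n)\to\cT(\nu),\quad\text{and limit points of minimizers are minimizers.}
\end{equation}
By \eqref{eq:Lip} and \eqref{eq:usc}, it suffices to treat diagonal $\Sg$ with finitely many positive eigenvalues whose mean is less than one.

\subsection{Two Auxiliary Models}

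Split the coordinates into $L$ blocks of sizes $n_l$, with $n_l/N\to\nu_l>0$. For $p\in(0,\infty)^L$, let $\mb P$ be the diagonal matrix equal to $p_l$ on block $l$. Each model below has a vector $\bze$, its rotation $\bxi=\mb U^H\bze$, side information $\cD$, a domain $\Omega$, and a base point $p^0$ with matrix $\mb P_0$.

\emph{Model E} describes the eavesdropper's array. Fix $u\in(0,1)$ and let $\bze=\Q(\sqrt{1-u}\,\mb a+\sqrt u\,\mb g)$, where $\mb a$ is standard Gaussian. Put $\cD=\mb a$, $\Omega=(0,\infty)^L$, and $p^0=0$.

\emph{Model A} describes the AN. Put $\Omega=\{p\in(0,\infty)^L:\sum_l\nu_l/p_l<1\}$ and fix $p^0\in\Omega$. Let $\bxi=\bmu_0+\mb P_0^{-1/2}\mb g$, where $\|\bmu_0\|^2=N(1-\sum_l\nu_l/p_l^0)$. The DAC input is $\bze=\mb U\bxi$, and $\cD=(\He,\ye)$.

In both models, for $p>p^0$ coordinatewise, we add an observation with independent standard Gaussian noise:
\[
\mb y_p=(\mb P-\mb P_0)^{1/2}\bxi+\mb n_0,\qquad\cY=(\mb U,\cD,\mb y_p),\qquad
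\Phi_N(p)=-\tfrac1NI(\bxi;\mb y_p\mid\mb U,\cD).
\]
Let $\hat{\bxi}=\E\{\bxi\mid\cY\}$ and $\mb e=\bxi-\hat{\bxi}$, with blocks $\mb e_l$. For any input law, mutual information is jointly concave in the SNRs of parallel Gaussian channels \cite{PP}. Its partial derivatives are the minimum mean-square errors (MMSEs) \cite{GSV}. Thus $\Phi_N$ is convex and $\partial_l\Phi_N=-\E\|\mb e_l\|^2/N$.

We pass to a subsequence to define a limit $\Phi$ on $\Omega$. In Model E, the $\Phi_N$ are uniformly Lipschitz, and we let $\Phi$ be their limit. In Model A, \eqref{eq:Lip} allows us to assume that $F_N(\bmu,\mb P^{-1})\to F(p)$ whenever $p\in\Omega$ and $\|\bmu\|^2/N\to1-\sum_l\nu_l/p_l$. We put
\begin{equation}\label{eq:PhiA}
\Phi(p)=-\sum\nolimits_l\nu_l\log p_l-F(p).
\end{equation}
Given $\mb y_p$ alone, $\bxi$ is Gaussian with covariance $\mb P^{-1}$ and with a mean that satisfies this norm condition in probability. The chain rule gives $\Phi_N(p)\to\Phi(p)-\Phi(p^0)$. Since $p^0$ is arbitrary, $\Phi$ is locally convex, and hence convex on $\Omega$.

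In neither model does $\Phi$ have a minimizer. In Model A it is unbounded below. In Model E it is nonincreasing in each coordinate, and $\Phi(\lambda\mb 1)=-\iota(u,\lambda)$ is strictly decreasing.

The two models share one further property. For a suitable one-to-one function $\bmu$ of $\mb y_p$, the joint law of $(\mb U,\bze,\cD,\bmu)$ has the form
\begin{equation}\label{eq:joint}
\exp\{-(\bxi-\bmu)^H\mb P(\bxi-\bmu)\}\;d\mb U\,\kappa_1(d\bze,d\cD)\,\kappa_2(d\bmu),
\end{equation}
where $\kappa_1$ and $\kappa_2$ do not depend on $\mb U$. In Model E, take $\bmu=\mb P^{-1/2}\mb y_p$, let $\kappa_1$ be the law of $(\bze,\mb a)$, and let $\kappa_2$ be proportional to Lebesgue measure. In Model A, take $\bmu=\E\{\bxi\mid\mb y_p\}$, let $\kappa_1$ be Lebesgue measure in $\bze$ times the law of $\cD$ given $\bze$, and let $\kappa_2$ be proportional to the law of $\bmu$. In both cases, $\bxi-\bmu\sim\CN(\mb 0,\mb P^{-1})$.

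\subsection{The Gradient of the Limit}

Write $\Lambda_J(p)=\sum_l\nu_l\log(p_l+J)$.

\begin{lemma}\label{lem:grad}
In both models, at each point $p$ where $\Phi$ is differentiable, there is $J\in[0,\infty)$ such that $\nabla\Phi(p)=-\nabla\Lambda_J(p)$.
\end{lemma}

\begin{proof}
Fix such a point and a base point below it, and put $m_l=-\partial_l\Phi(p)/\nu_l$. Consider a further observation $\mb y'=\sqrt\delta\,\bxi_l+\mb n'$, which is equivalent to raising $p_l$ by $\delta$. Let $D_N(\delta)$ be the resulting MMSE of $\bxi_l$, and let $\Delta_N=D_N(0)-D_N(\delta)$. Convexity and differentiability give
\begin{equation}\label{eq:Delta}
D_N(0)/N\to\nu_lm_l,\qquad\lim_{\delta\to0}\limsup_{N\to\infty}\Delta_N/N=0 .
\end{equation}

\emph{Step 1: the error has no preferred direction.} Let $\mb C$ be the covariance of $\bxi_l$ given $\cY$. A linear correction based on $\mb y'$ reduces the conditional error by $\tr\{\delta\mb C^2(\mb I+\delta\mb C)^{-1}\}\ge\|\mb C\|-1/\delta$. Thus $\E\|\mb C\|\le\Delta_N+1/\delta$, and \eqref{eq:Delta} gives $\E\|\mb C\|=o(N)$. By the Cauchy--Schwarz inequality,
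\begin{equation}\label{eq:dir}
\E|\mb b^H\mb e_l|=o(N)\quad\text{for every $\cY$-measurable $\mb b$ with $\E\|\mb b\|^2=O(N)$.}
\end{equation}

\emph{Step 2: the likelihood concentrates.} Let $\mb g'$ be an independent copy of $\mb g$. Let $\mb r$ collect the residuals of all Gaussian observations in $\cY$ when $\mb g'$ is used in place of $\mb g$. Put $\mathcal Z=\E_{\mb g'}e^{-\|\mb r\|^2}$, and define $\mathcal Z'$ likewise with $\mb y'$ included. Writing $\langle\cdot\rangle$ for the posterior average over $\mb g'$, we have $\|\nabla\log\mathcal Z\|\le2\langle\|\mb r\|\,\|\nabla\mb r\|\rangle$.

With respect to the underlying independent Gaussian variables, including $\He$, the operator norm of $\nabla\mb r$ is at most $C(1+\|\He\|/\sqrt N)$. With respect to $\mb U$, in the Frobenius metric, it is at most the same quantity times $\sqrt N+\|\mb g\|+\|\mb g'\|$. By Bayes' rule, $\mb g'$ and $\mb r$ are each standard Gaussian of dimension $O(N)$ under $\E\langle\cdot\rangle$. The two mean squared gradients are therefore $O(N)$ and $O(N^2)$. The Poincar\'e constant is $O(1)$ for the Gaussian measure and $O(1/N)$ for Haar measure on the unitary group \cite{Meckes}. Hence $\log\mathcal Z$ has variance $O(N)$, and so does $\log\mathcal Z'$.

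\emph{Step 3: the error norm concentrates.} Let $\Xi$ be the log ratio, at $\mb y'$, of the conditional density of $\mb y'$ given $\cY$ to the $\CN(\sqrt\delta\,\hat{\bxi}_l,\mb I)$ density. Then
\[
\Xi=\log(\mathcal Z'/\mathcal Z)+\|\sqrt\delta\,\mb e_l+\mb n'\|^2,\qquad
\E\,\Xi=\delta D_N(0)-\int_0^\delta D_N(\delta')\,d\delta'\le\delta\Delta_N .
\]
Since $\E e^{-\Xi}=1$, we have $\E|\Xi|\le\delta\Delta_N+2$. By Step 2, $\delta\|\mb e_l\|^2-\Xi$ has variance $O(N)$. Together with \eqref{eq:Delta}, this shows that $\|\mb e_l\|^2/N\to\nu_lm_l$ in $L^1$. By \eqref{eq:dir},
\begin{equation}\label{eq:overlap}
\mb e_l^H\bxi_l/N\to\nu_lm_l,\qquad\mb e_l^H(\bxi_l-\bmu_l)/N\to\nu_lm_l
\end{equation}
in probability. All moments of these quantities are bounded.

\emph{Step 4: integration by parts.} Take coordinates $i$ and $j$ in distinct blocks $l$ and $l'$. For an anti-Hermitian matrix $\mb A$, differentiation along $\mb Ue^{-\tau\mb A}$ with $(\bze,\cD,\bmu)$ fixed sends $\bxi$ to $\mb A\bxi$ and $\bxi^H$ to $-\bxi^H\mb A$. Extend this derivative complex-linearly in $\mb A$, and let $\cL$ correspond to the matrix whose only nonzero entry is $A_{ji}=1$. Then $\cL\xi_j=\xi_i$ and $\cL\xi_i^*=-\xi_j^*$. The derivative of the exponent in \eqref{eq:joint} is
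\[
S=p_l\,\xi_j^*(\xi_i-\mu_i)-p_{l'}(\xi_j-\mu_j)^*\xi_i .
\]
For fixed $(\cD,\bmu)$, the integral over $\bze$ of $e_i^*e_j$ against \eqref{eq:joint} is smooth in $\mb U$. Its $\cL$-derivative therefore has Haar integral zero. The derivatives of $\hat{\bxi}$ and its conjugate are $\cY$-measurable and multiply a centered error, so they contribute nothing. We obtain
\[
\E|e_i|^2-\E|e_j|^2=-\E\{e_i^*e_jS\}.
\]
Sum over $i$ in block $l$ and $j$ in block $l'$. The right side becomes
\[
\E\big\{p_{l'}(\mb e_l^H\bxi_l)\,(\bxi_{l'}-\bmu_{l'})^H\mb e_{l'}-p_l\,\mb e_l^H(\bxi_l-\bmu_l)\,(\bxi_{l'}^H\mb e_{l'})\big\}.
\]
Dividing by $n_ln_{l'}$ and using \eqref{eq:overlap} gives
\[
m_l-m_{l'}=(p_{l'}-p_l)\,m_lm_{l'}.
\]
Thus either all $m_l$ vanish or none does. The first case would make $p$ a minimizer of $\Phi$. Hence $J=1/m_l-p_l$ is finite and independent of $l$. Estimating $\bxi$ by $\bmu$ shows that $m_l\le1/p_l$, so $J\ge0$.
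\end{proof}

\subsection{Identification of the Limit}

\begin{lemma}\label{lem:solve}
In both models,
\begin{equation}\label{eq:solve}
\Phi(p)=\sup_{J\ge0}\{\Theta(J)-\Lambda_J(p)\},\qquad
\Theta(J)=\inf_{r:\,r\mb 1\in\Omega}\{\Phi(r\mb 1)+\log(r+J)\}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the supremum by $\tilde\Phi(p)$. At an interior point, the subdifferential of a convex function is the convex hull of the limits of nearby gradients \cite[Theorem 25.6]{Rock}. By Lemma~\ref{lem:grad}, each such limit has the form $-\nabla\Lambda_{J'}(p)$. Here $J'$ is finite, because $\Phi$ has no minimizer. In particular, each one-sided directional derivative of $\Phi$ equals that of $-\Lambda_{J'}$ for some $J'\ge0$.

For $p\in\Omega$ and $J\ge0$, define the \emph{$J$-path} by
\[
\frac1{p_l(\tau)+J}=\frac{1-\tau}{p_l+J}+\tau\sum_j\frac{\nu_j}{p_j+J},\qquad0\le\tau\le1 .
\]
It ends on the diagonal, and its coordinates stay between $\min_lp_l$ and $\max_lp_l$. Since $m\mapsto m/(1-Jm)$ is convex, $\sum_l\nu_l/p_l(\tau)\le\sum_l\nu_l/p_l$. So the path stays in $\Omega$. For any $J'\ge0$, the function
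\[
(\Lambda_{J'}-\Lambda_J)(p(\tau))=\sum_l\nu_l\log\Big(1+\frac{J'-J}{p_l(\tau)+J}\Big)
\]
is concave in $\tau$. By Jensen's inequality it is largest at $\tau=1$. Therefore
\begin{equation}\label{eq:mono}
\Lambda_{J'}-\Lambda_J\ \text{is nondecreasing along every $J$-path.}
\end{equation}

\emph{Lower bound.} Along a $J$-path, the right derivative of $\Phi+\Lambda_J$ equals that of $\Lambda_J-\Lambda_{J'}$ for some $J'$, and so is nonpositive. Hence $\Phi(p)+\Lambda_J(p)\ge\Theta(J)$, which proves $\Phi\ge\tilde\Phi$.

\emph{Equality on the diagonal.} Let $m(r)=-\frac d{dr}\Phi(r\mb 1)$ where it exists, and put $J(r)=1/m(r)-r\ge0$. If the MMSE per coordinate is $m$, a linear correction based on an extra observation of SNR $\delta$ attains $m/(1+\delta m)$. Passing to the limit shows that $J(r)$ is nondecreasing. The function $r'\mapsto\Phi(r'\mb 1)+\log(r'+J(r))$ has derivative $1/(r'+J(r))-1/(r'+J(r'))$ almost everywhere, so it is minimized at $r'=r$. Thus $\tilde\Phi(r\mb 1)=\Phi(r\mb 1)$. The convex function $\tilde\Phi$ is consequently finite and continuous on $\Omega$, and equality holds on the whole diagonal.

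\emph{Upper bound.} Fix $p$ and $\epsilon>0$, and write $\operatorname{osc}(p')=\max_lp'_l-\min_lp'_l$. Maximize $\Phi-\tilde\Phi-\epsilon\operatorname{osc}$ over the compact set
\[
\Big\{p':\ \min\nolimits_jp_j\le p_l'\le\max\nolimits_jp_j\ \text{for all }l,\quad\sum\nolimits_l\nu_l/p'_l\le\sum\nolimits_l\nu_l/p_l\Big\},
\]
which every $J$-path preserves. Suppose that a maximizer $p'$ is off the diagonal. Choose $J$ with $-\nabla\Lambda_J(p')\in\partial\Phi(p')$, and follow the $J$-path from $p'$ for a short time $\tau$. The subgradient inequality shows that $\Phi+\Lambda_J$ decreases by at most $O(\tau^2)$. By \eqref{eq:mono}, $\tilde\Phi+\Lambda_J$ does not increase. Finally, $\operatorname{osc}$ decreases by at least $c\tau$. The objective thus increases, which is a contradiction. So the maximum is attained on the diagonal and equals zero. Hence $\Phi(p)-\tilde\Phi(p)\le\epsilon\operatorname{osc}(p)$, and we let $\epsilon\to0$.
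\end{proof}

\subsection{Completion of the Proof}

We use the following form of the Marchenko--Pastur Shannon transform:
\begin{equation}\label{eq:Shannon}
\int\log(1+rJ)\,\nu_{a,d}(dr)=\min_{0<u\le ad}\Big\{\log(1+uJ)+a\psi\Big(\frac u{ad}\Big)\Big\}.
\end{equation}
The unique minimizer solves $uJ/(1+uJ)+u/d=a$, so \eqref{eq:MP} gives $\eta(J)=1/(1+uJ)$. Both sides of \eqref{eq:Shannon} therefore have derivative $(1-\eta)/J$, and both vanish at $J=0$.

In Model E, $\Theta(0)=-\infty$. With $\tau=1/J$ and $\nu=\sum_l\nu_l\delta_{p_l}$, Lemma~\ref{lem:solve} reads
\begin{equation}\label{eq:outer}
\lim_{N\to\infty}\tfrac1NI(\bze;\mb P^{1/2}\mb U^H\bze+\mb n_0\mid\mb U,\mb a)
=\inf_{\tau>0}\Big\{\int\log(1+r\tau)\,\nu(dr)+\cK_{\rm e}(\tau)\Big\},
\end{equation}
where $\cK_{\rm e}(\tau)=\sup_{\lambda>0}\{\iota(u,\lambda)-\log(1+\lambda\tau)\}\ge0$. The full sequence converges because the limit does not depend on the subsequence. By \eqref{eq:cont} and the coercivity argument for \eqref{eq:usc}, formula \eqref{eq:outer} extends to any bounded spectra converging to some $\nu\ne\delta_0$.

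Observing $\ye$ is equivalent to the observation in \eqref{eq:outer}, with $\mb P$ the eigenvalues of $\gE\He^H\He/N$ and $\mb U$ its Haar eigenvector matrix. Thus $\nu=\nu_{\alpha,\gE}$. Insert \eqref{eq:Shannon} and exchange the two infima. The case $L=1$ of \eqref{eq:outer} says that $\inf_\tau\{\log(1+\lambda\tau)+\cK_{\rm e}(\tau)\}=\iota(u,\lambda)$. So the limit is $\cI(u)$.

This limit is also that of $\E F_N(\sqrt{1-u}\,\mb a,u\mb I)$. Hence $F(r\mb 1)=\cI(1/r)$ in Model A, and \eqref{eq:PhiA} gives $\Theta=-\cK$. Lemma~\ref{lem:solve} now yields $F(p)=\cT(\sum_l\nu_l\delta_{1/p_l})$, for every subsequential limit. The case $L=1$ gives $\cT(\delta_u)=\cI(u)$. \hfill$\square$

\section{Proof of Theorem~\ref{th:main}}

Let $J_-(\nu)$ and $J_+(\nu)$ be the smallest and largest minimizers in \eqref{eq:T}.

\subsection{Upper Bound}

For $\mb x=\mb U(\bmu+\Sg^{1/2}\mb g+\mb ws)$, with independent $\bmu\sim\CN(\mb 0,\Gm)$ and $s\sim\CN(0,1)$, define
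\[
\ell(\Gm,\Sg,\mb w)=I(s;\ye\mid\bmu,\mb U,\He).
\]

\begin{lemma}\label{lem:upper}
Suppose that $\|\Gm\|$, $\|\Sg\|$, $\|\mb w\|$, and $1/\|\mb w\|$ are bounded, that $\tr(\Gm+\Sg)/N\to1$, and that $\nu_{\Sg}\to\nu\ne\delta_0$. For every $J>J_+(\nu)$,
\begin{equation}\label{eq:upper}
\ell(\Gm,\Sg,\mb w)\le\log\big(1+J\mb w^H(\mb I+J\Sg)^{-1}\mb w\big)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $\Sg\mb w=\mb 0$.} Put $\mb w'=(\mb I+J\Sg)^{-1}\mb w$ and $\mb c=J\Sg^{1/2}\mb w'$. Then
\[
\Sg^{1/2}\mb g+\mb ws=\Sg^{1/2}(\mb g+\mb cs)+\mb w's .
\]
If $\mb c=\mb 0$, then $\Sg\mb w=\mb 0$ already. Otherwise let $\hat{\mb c}=\mb c/\|\mb c\|$, and reveal $\hat{\mb c}^H(\mb g+\mb cs)$ to the eavesdropper. This carries $\log(1+\|\mb c\|^2)$ nats about $s$ and leaves it with variance $1/(1+\|\mb c\|^2)$. Hence
\[
\ell(\Gm,\Sg,\mb w)\le\log(1+\|\mb c\|^2)+\ell\big(\Gm',\Sg',\mb w'/\sqrt{1+\|\mb c\|^2}\big),
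\]
where $\Sg'=\Sg^{1/2}(\mb I-\hat{\mb c}\hat{\mb c}^H)\Sg^{1/2}$, and $\Gm'-\Gm$ is bounded and of rank at most one. We have $\Sg'\mb w'=\mb 0$ and
\[
\|\mb c\|^2+J\|\mb w'\|^2=J\mb w^H(\mb I+J\Sg)^{-1}\mb w .
\]
So it suffices to prove \eqref{eq:upper} when $\Sg\mb w=\mb 0$.

\emph{Step 2: reduction to small $\|\mb w\|$.} We use an entropy-power argument in the spirit of \cite{Costa}. Reveal an additional observation $\sqrt r\,s+n$. Let $\varphi(r)$ be the conditional differential entropy of $s$ given this observation and $(\ye,\bmu,\mb U,\He)$. By \cite{GSV}, $-\varphi'(r)$ is the MMSE of $s$, which is at least $e^{\varphi(r)}/(\pi e)$. Thus $\pi e\,e^{-\varphi(r)}-r$ is nondecreasing. With $\theta=1/(1+r)$, this says
\[
e^{\ell(\Gm,\Sg,\mb w)}-1\le\theta^{-1}\Big(e^{\ell(\Gm+(1-\theta)\mb w\mb w^H,\,\Sg,\,\sqrt\theta\,\mb w)}-1\Big).
\]
We may therefore assume that $\|\mb w\|^2=v'$, a constant so small that $\nu((2v',\infty))>0$. It remains to prove that $\limsup\ell\le\log(1+v'J)$.

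\emph{Step 3: construction of exchangeable symbols.} For small $\epsilon>0$, let $\mathcal S$ be spanned by $\lfloor\epsilon N\rfloor$ eigenvectors of $\Sg$ with eigenvalues at least $2v'$. Reveal a Gaussian part of the AN in $\mathcal S$, so that the hidden covariance $\Sg_1$ equals $v'\mb I$ on $\mathcal S$ and $\Sg$ on $\mathcal S^\perp$. The revealed part is independent of $s$, so $\ell$ cannot decrease. Absorb it into $\bmu$ and $\Gm$. The projection $\bmu_{\mathcal S}$ then has covariance at least $v'\mb I$ on $\mathcal S$. Hence $\|\bmu_{\mathcal S}\|^2\ge v'\epsilon N/2$, except with exponentially small probability. The exception is negligible because the leakage is always at most $N\log|\cA|$.

Condition on $\bmu$, and denote the conditional leakage by $\ell(\bmu)$. Put $\mb f_1=\mb w/\|\mb w\|$, which is orthogonal to $\mathcal S$, and $a=\mb f_1^H\bmu$. Suppose that
\begin{equation}\label{eq:m}
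1\le m\le\lfloor\epsilon N\rfloor,\qquad(m-1)|a|^2\le v'\epsilon N/2 .
\end{equation}
Then there are orthonormal $\mb f_2,\dots,\mb f_m\in\mathcal S$ with $\mb f_j^H\bmu=a$ for all $j$. Put $\Sg_2=\Sg_1-v'\sum_{j=2}^m\mb f_j\mb f_j^H$. With $s_1=s$ and independent standard Gaussian $s_j$, we can write
\[
\mb x=\mb U\Big(\bmu+\Sg_2^{1/2}\mb g+\sqrt{v'}\sum\nolimits_{j=1}^m\mb f_js_j\Big).
\]
A unitary matrix that permutes the $\mb f_j$ and fixes their orthogonal complement preserves $\bmu$ and $\Sg_2$. It can be absorbed into $\mb U$, so every $s_j$ has the same leakage. Since the $s_j$ are independent, the chain rule gives
\begin{equation}\label{eq:exch}
\begin{split}
m\,\ell(\bmu)&\le I(s_1,\dots,s_m;\ye\mid\mb U,\He)\\
&=NF_N(\bmu,\Sg_1+\mb w\mb w^H)-N\,\E F_N\Big(\bmu+\sqrt{v'}\sum\nolimits_j\mb f_js_j,\ \Sg_2\Big).
\end{split}
\end{equation}

\emph{Step 4: passage to the limit.} The largest $m$ allowed by \eqref{eq:m} gives $\ell(\bmu)\le C_\epsilon(1+|a|^2)$. The variable $a$ is Gaussian with bounded variance. Thus the event $|a|>a_0$ contributes an amount that vanishes as $a_0\to\infty$, uniformly in $N$. The event $|\|\bmu\|^2-\tr\Gm|>N^{2/3}$ contributes $o(1)$.

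Outside these events, \eqref{eq:m} allows $m=\lfloor\epsilon'N\rfloor$ for a fixed $\epsilon'>0$, and Proposition~\ref{prop:total} applies to both terms of \eqref{eq:exch}. Let $J_2$ be a minimizer in \eqref{eq:T} for $\Sg_2$. Using $J_2$ as a trial value for $\Sg_1+\mb w\mb w^H$ gives
\[
m\,\ell(\bmu)\le m\log(1+v'J_2)+o(N).
\]
The matrix $\Sg-\Sg_2$ has rank at most $\epsilon N$. By \eqref{eq:usc}, $J_2\le J$ when $\epsilon$ is small and $N$ is large. Letting $N\to\infty$ and then $a_0\to\infty$ proves the lemma.
\end{proof}

Now let $\phi<1$ and $\Sg=\sigma^2\mb V\mb V^H$. By rotation invariance,
\[
C_k=\E\,\ell\Big(v\sum\nolimits_{j\ne k}\mb w_j\mb w_j^H,\ \Sg,\ \sqrt v\,\mb w_k\Big).
\]
Every sequence of channels in $\cG$ has a subsequence that satisfies the hypotheses of Lemma~\ref{lem:upper}. So $\ell$ is uniformly bounded on $\cG$. The complement of $\cG$ contributes $O(Ne^{-cN})$. Lemma~\ref{lem:upper} and \eqref{eq:varpi} therefore give
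\begin{equation}\label{eq:up}
\limsup C_k\le\log\big(1+v\varpi^\Psi(J_+(\nu^\Psi))\big).
\end{equation}

\subsection{Lower Bound}

Let $m=\lfloor\epsilon N\rfloor$ with $\epsilon<\beta$. Let $\mb W_m$ contain the first $m$ columns of $\mb W$, and put $\Sg'=\Sg+v\mb W_m\mb W_m^H$. The users are exchangeable and their symbols are independent. By the chain rule and Proposition~\ref{prop:total},
\begin{equation}\label{eq:low0}
\begin{split}
mC_k&\ge I(s_1,\dots,s_m;\ye\mid s_{m+1},\dots,s_K,\mb H,\mb V,\He)\\
&=N\,\E\{1_{\cG}\,(\cT(\nu_{\Sg'})-\cT(\nu_{\Sg}))\}+o(N).
\end{split}
\end{equation}
There is nothing to prove if $J_-(\nu^\Psi)=0$, so fix $0<J<J_-(\nu^\Psi)$. By \eqref{eq:usc}, for small $\epsilon$ every minimizer $J'$ for $\Sg'$ exceeds $J$, with probability tending to one. Use $J'$ as a trial value for $\Sg$. Since $J(\mb I+J\Sg)^{-1}$ increases with $J$,
\begin{equation}\label{eq:low1}
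N\big(\cT(\nu_{\Sg'})-\cT(\nu_{\Sg})\big)\ge\log\det(\mb I_m+\mb B_m),
\end{equation}
where $\mb B_m$ is the leading $m\times m$ block of $\mb B=vJ\mb W^H(\mb I+J\Sg)^{-1}\mb W$.

On $\cG$, the rows of $\mb B$ have bounded norm, so exchangeability gives $\E\{1_{\cG}|B_{12}|^2\}\le C/K$. Also $B_{11}\to v\varpi^\Psi(J)$ by \eqref{eq:varpi}. Hence
\[
\tfrac1m\E\big\{1_{\cG}\|\mb B_m-v\varpi^\Psi(J)\mb I\|_F^2\big\}\le C\epsilon+o(1).
\]
Since $\log(1+x)$ is $1$-Lipschitz for $x\ge0$, we get $C_k\ge\log(1+v\varpi^\Psi(J))-C\sqrt\epsilon-o(1)$. Therefore
\begin{equation}\label{eq:low}
\liminf C_k\ge\log\big(1+v\varpi^\Psi(J_-(\nu^\Psi))\big).
\end{equation}

\subsection{Evaluation of the Bounds}

For both AN methods,
\begin{equation}\label{eq:dual}
\int\log(1+rJ)\,\nu^\Psi(dr)=\min_{0<u\le1-\phi}\{\log(1+uJ)+c^\Psi(u)\},
\end{equation}
and the minimizer $u(J)$ satisfies $\omega^\Psi(u(J))=\varpi^\Psi(J)$. For random AN, this is \eqref{eq:Shannon} with $(a,d)=(1-\beta,\sigma^2)$. For null-space AN, the stationarity condition is
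\[
\frac{uJ}{1+uJ}+\frac{\beta u}{\sigma^2-u}=1-\beta .
\]
Its left side increases with $u$, and its solution satisfies $J=\omega^{\cN}(u)$. Substitution gives the value $(1-\beta)\log(1+\sigma^2J)$, as required.

By \eqref{eq:dual} and $\cT(\delta_u)=\cI(u)$, we have $\cT(\nu^\Psi)=\min_u\{\cI(u)+c^\Psi(u)\}$. If $J$ is a minimizer in \eqref{eq:T}, then
\[
\cT(\nu^\Psi)=\log(1+u(J)J)+c^\Psi(u(J))+\cK(J)\ge\cI(u(J))+c^\Psi(u(J)),
\]
so $u(J)\in[u_-,u_+]$. Since $\omega^\Psi$ is decreasing, \eqref{eq:up} and \eqref{eq:low} imply \eqref{eq:sandwich}.

The function $\cI$ does not depend on $\phi$. For $\phi_1<\phi_2$, the difference $c^\Psi_{\phi_2}-c^\Psi_{\phi_1}$ is strictly increasing on $(0,1-\phi_2]$. Adding the two optimality inequalities shows that $u_+(\phi_2)\le u_-(\phi_1)$. The intervals $(u_-(\phi),u_+(\phi))$ are thus disjoint, and only countably many are nonempty. This proves (a).

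\subsection{The Case Without AN}

Let $\phi=1$. With probability at least $c\sqrt u$, the number $\sqrt{1-u}\,\Re A$ lies within $\sqrt u$ of a jump of $q$. Two output levels then have conditional probabilities bounded below. Thus $\iota(u,\lambda)\ge c\sqrt u$ for small $u$ and $\lambda\ge\alpha\gE/2$. Smaller $\lambda$ incur a penalty of at least $\alpha\psi(1/2)$ in \eqref{eq:I}. It follows that $\cI(u)\ge c\sqrt u$ for small $u$, and the same holds for $\gE=\infty$. Hence $\cK(J)>0$ for every $J$. Moreover, $\cK(J)$ decreases to zero as $J\to\infty$, because $\cI$ is continuous and $\cI(0)=0$.

Now $\Sg=\mb 0$ and $F_N(\bmu,\mb 0)=0$, so \eqref{eq:low0} holds with $\cT(\nu_{\Sg})$ replaced by zero. On $\cG$, a minimizer $J'$ for $\Sg'$ satisfies
\[
\cK(J')\le\epsilon\log(1+CJ'')+\cK(J'')\quad\text{for every }J''\ge0 .
\]
Thus $J'$ exceeds any given $J$ once $\epsilon$ is small. Since $\cK\ge0$, \eqref{eq:low1} still holds. The argument leading to \eqref{eq:low} gives $\liminf C_k\ge\log(1+vJ)$ for every $J$, which proves (b). \hfill$\square$

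\end{document}
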